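\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\rmd}{\mathrm d}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\W}{\mathsf W_2}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M_{k,D}}
\newcommand{\dsh}{\delta_{\rm sh}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{Complete Minimax Rates for Diffusion Models\\ under Distribution Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A score estimator trained on one distribution may later be used on another that is close in Wasserstein distance. Luo, Chada, Zhang and Yu found the minimax risk of this problem for compactly supported distributions when the sample is large, the shift is small, and the time window starts early and is long. We determine the risk for every sample size, shift radius, support radius and time window, up to constants depending only on the dimension. The cost of shift is not always quadratic: it is logarithmic for large shifts, and on short windows it can carry an extra factor, the square root of a logarithm. We also determine the risk, over the same full range, for arbitrary supports of covering dimension $k$, including unknown nonlinear manifolds. For long windows and $k\ge3$, the constants are independent of the ambient dimension; for $k=1,2$ we identify the ambient factor that must be paid. Matching results hold for generation in KL divergence. The main tools are a sharp bound on relative Fisher information in terms of Wasserstein distance and a leave-one-out argument that allows for shift.
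\end{abstract}

\tableofcontents

\section{Introduction}

A score-based diffusion model generates data by reversing a noising process, using estimated scores of the noised data distribution \cite{Song}. Luo, Chada, Zhang and Yu \cite{LCZY} asked what happens when the scores are learned from $n$ samples of a reference law $p_0$ but evaluated under an unknown law $q_0$ with $\W(p_0,q_0)\le\varepsilon$. For references supported in a ball of radius $D$ in $\R^d$, their Theorem~4.4 shows that the minimax score risk, averaged over Ornstein--Uhlenbeck (OU) times $t\in[t_0,T]$, has order
\begin{equation}\label{eq:old}
\frac1{T-t_0}\Big(\frac1{n\,t_0^{d/2}}+\frac{\varepsilon^2}{t_0}\Big).
\end{equation}
The constants depend on $d$ and $D$, and there are five restrictions: $t_0$ is small, $T\ge2t_0$, $n(e^{t_0}-1)^{d/2}\ge1$, $\varepsilon^2\le t_0$ and $D\ge\sqrt d$. They extend the result to linear subspaces of known dimension $k\ge2$ and leave nonlinear manifolds open.

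Formula \eqref{eq:old} cannot hold in general. It diverges as $T\downarrow t_0$ or $\varepsilon\to\infty$, while the risk of the zero estimator stays bounded. This raises the question we answer here:
\begin{center}
\textit{What is the robust minimax risk when no relation between the parameters is assumed,\\ and the data may lie on an arbitrary low-dimensional set?}
\end{center}
Our results are as follows.
\begin{itemize}
\item \textbf{Cost of shift at a fixed time.} At unit noise, the squared score error between any two laws at distance $\varepsilon$ is at most $C_d\,\varepsilon^2\sqrt{\log(e+\varepsilon^{-2})}$. For $\varepsilon\le1$ this is sharp (Theorem~\ref{thm:stab}).
\item \textbf{The complete finite-sample rate.} Theorem~\ref{thm:main} gives the minimax risk for all $n,\varepsilon,D,t_0,T$, with constants depending only on $d$. One explicit estimator is optimal on all windows.
\item \textbf{Arbitrary low-dimensional supports.} We prove an oracle inequality with universal constants for every reference law with finite second moment (Theorem~\ref{thm:oracle}). We then find the complete rate for supports of covering dimension $k$, and its dependence on the ambient dimension (Theorems~\ref{thm:lowdim} and~\ref{thm:dimfree}).
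\item \textbf{Generation.} Theorem~\ref{thm:kl} gives the minimax KL risk for all parameter values.
\end{itemize}
The appendices contain the proofs.

\paragraph{Additional Related Work.}
The problem, the use of de Bruijn's identity to control the time-averaged risk, and the idea of adding a ``blanket'' to the empirical measure all come from \cite{LCZY}. Without shift, fixed-time score estimation rates are known up to logarithms for sub-Gaussian laws \cite{ZYLL,WWY}, and without logarithms for smooth densities bounded below \cite{DKXZ}. For unions of $k$-dimensional subspaces, Wu and Cai \cite{WC} obtain the small-noise rate $d\,n^{-1}t^{-(k\vee2)/2-1}$ up to polylogarithmic factors. Wasserstein guarantees for manifolds and other low-dimensional laws appear in \cite{ADR,CBB}. The KL divergence of a smoothed empirical measure, in the direction opposite to ours, is studied in \cite{GGNP}.

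Chewi, Eichinger and Pooladian \cite{CEP} bound the relative Fisher information of smoothed laws by $\W^2$, assuming an upper bound on the Hessian of the reference log-density. Chen and Wu \cite{CW} give sharp bounds in terms of the Hellinger distance between the smoothed laws. Integrating by parts against the Hessian of a convex function, which we do repeatedly, is familiar from the stability theory of optimal transport \cite{DM}. Our leave-one-out comparison adapts an argument of \cite{FW,MG} to a shifted test distribution.

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\B(x,r)$ for a closed ball, $\varphi_\tau$ for the density of $\mathcal N(0,\tau I)$, and $\varphi=\varphi_1$. The vector $Z$ is standard Gaussian and independent of everything else. The set $\mathcal P_2$ consists of laws on $\R^d$ with finite second moment, and $\mathcal P_D$ of laws supported in $\B(0,D)$. Positive constants $c,C$ are universal unless a subscript shows their dependence; the same convention applies to $\asymp$.

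\section{Setting and Problem Formulation}

\subsection{Shifted Score Risk}
Let $q_t$ be the density of $e^{-t/2}X+\sqrt{1-e^{-t}}\,Z$ for $X\sim q_0$. An estimator $\hat s$ is a measurable, possibly randomized function of $n$ independent samples from $p_0$. As in \cite{LCZY}, set
\[
\mathcal L_{q_0}(\hat s)=\frac1{T-t_0}\int_{t_0}^T\|\hat s(\cdot,t)-\nabla\log q_t\|_{L^2(q_t)}^2\,\rmd t,
\qquad
\mathfrak R^\star(\mathcal P)=\inf_{\hat s}\sup_{p_0\in\mathcal P}\ \sup_{\W(q_0,p_0)\le\varepsilon}\E\,\mathcal L_{q_0}(\hat s).
\]
From now on we abbreviate $p=p_0$ and $q=q_0$.

\subsection{Heat Time and Denoisers}
Put $\tau=e^t-1$, $a=e^{t_0}-1$ and $b=e^T-1$. For a finite measure $\mu$, let $\mu^\tau=\mu*\varphi_\tau$. Its denoiser $m^\tau_\mu(y)=y+\tau\nabla\log\mu^\tau(y)$ is the posterior mean under the prior $\mu$, and $\tau\dv m_\mu^\tau\ge0$ is the trace of the posterior covariance. Define
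\[
\ell_\tau(\mu,m)=\frac1\tau\int|m-m_\mu^\tau|^2\,\mu^\tau\,\rmd y,
\qquad \I_\tau(\mu\|\nu)=\ell_\tau(\mu,m_\nu^\tau).
\]
We identify $\hat s$ with the denoiser $\hat m^\tau(y)=y+\tau e^{-t/2}\hat s(e^{-t/2}y,t)$. For $\mu,\nu\in\mathcal P_2$, the following facts are recorded in \cite[Lemmas B.1, A.2 and A.1]{LCZY}; the second goes back to \cite{Verdu}:
\begin{gather}
(T-t_0)\,\mathcal L_q(\hat s)=\int_a^b\ell_\tau(q,\hat m^\tau)\,\frac{\rmd\tau}\tau,\label{eq:heat}\\
\int_a^b\I_\tau(\mu\|\nu)\,\frac{\rmd\tau}\tau=2\KL(\mu^a\|\nu^a)-2\KL(\mu^b\|\nu^b),
\qquad \KL(\mu^a\|\nu^a)\le\frac{\W^2(\mu,\nu)}{2a}.\label{eq:db}
\end{gather}
For $X\sim q$ and $Y=X+\sqrt\tau Z$, we also have
\begin{equation}\label{eq:pyth}
\tau\,\ell_\tau(q,m)=\E|m(Y)-X|^2-\E|m_q^\tau(Y)-X|^2 .
\end{equation}
In particular, the zero score, which corresponds to $m=\mathrm{id}$, has $\ell_\tau(q,\mathrm{id})\le d$.

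\subsection{Rate Functions}
Let $R=D/\sqrt a$. The statistical and shift levels are
\[
\delta_k=\begin{cases}R^k/n,&R\ge1,\\ R^2/n,&R\le1,\end{cases}
\qquad\qquad \dsh=\frac{\varepsilon^2}a .
\]
The rates are expressed through two functions of $x\ge0$:
\begin{align*}
\Psi(x)&=\min\Big\{\log\frac ba,\ \Big(1-\frac ab\Big)\log(1+x)\Big\},\\
\Lambda(x)&=\min\Big\{1+R,\ \sqrt{\log(e+1/x)},\ \frac b{b-a}\Big\}.
\end{align*}
The function $\Psi$ is nondecreasing and concave with $\Psi(0)=0$, hence subadditive. The function $\Lambda\ge1$ is nonincreasing. If $T\ge2t_0$, then $b\ge2a$ and $\Lambda\le2$.

\section{The Cost of Distribution Shift at a Fixed Time}

By \eqref{eq:db}, the score error caused by a shift is at most quadratic after integration over time. At a single time, a further factor appears.

\begin{theorem}\label{thm:stab}
Let $p,q\in\mathcal P_2$ satisfy $\W^2(p,q)\le x\tau$, and suppose $p$ is supported in $\B(0,D)$, where $D=\infty$ is allowed. Then
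\[
\I_\tau(q\|p)\le C_d\,x\min\Big\{1+\frac D{\sqrt\tau},\ \sqrt{\log(e+1/x)}\Big\}.
\]
For all $D,\tau>0$ and $0<x\le1$, some such pair satisfies the reverse inequality with a universal constant.
\end{theorem}

The extremal reference has a light atom at distance $L\sqrt\tau$ from a heavy one. Its normalized score jumps by $L$ across a layer of relative width $1/L$, and moving the light atom moves this layer. As $\tau$ grows, the layer leaves the neighborhood of the light atom after a relative time $1/L$. This is why the effect is visible only on short windows.

\section{Finite-Sample Robust Score Estimation}

\subsection{The Multiscale-Blanket Estimator}
Given $\tau$, let $r\in\{2^jD:j\in\mathbb Z\}$ satisfy $r^2\le\tau<4r^2$. If $r\ge D$, set $\beta_\tau=0$. Otherwise, let $\beta_\tau$ be Lebesgue measure on $\B(0,2D)$ multiplied by $2/\mathrm{vol}\,\B(0,r)$. With $\tau_*=\max\{\varepsilon^2,D^2n^{-2/d}\}$, define
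\begin{equation}\label{eq:est}
\hat m^\tau=\begin{cases}\mathrm{id},&\tau<\tau_*,\\
\text{the denoiser of }\ \sum_{i=1}^n\delta_{X_i}+\beta_\tau,&\tau\ge\tau_*.\end{cases}
\end{equation}
This rule does not involve $t_0$ or $T$.

\subsection{Minimax Optimality}

\begin{theorem}\label{thm:main}
For all $d,n\ge1$, $D>0$, $\varepsilon\ge0$ and $0<t_0<T<\infty$,
\[
\mathfrak R^\star(\mathcal P_D)\ \asymp_d\ \frac1{T-t_0}\,\Psi\big(\delta_d+\dsh\Lambda(\dsh)\big).
\]
The estimator \eqref{eq:est} attains this rate.
\end{theorem}

Under the restrictions of \cite{LCZY}, the argument of $\Psi$ is bounded and $\Lambda\le2$, so we recover \eqref{eq:old}. For large shifts or small samples, the dependence on $\dsh$ and $\delta_d$ becomes logarithmic. On short windows, the factor $\Lambda$ is unbounded. Thus both $\varepsilon^2\lesssim t_0$ and a long window are needed for a quadratic shift cost.

\paragraph{Relation to fixed-time score estimation.}
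The proofs give bounds at each time. In particular, for $\varepsilon=0$ and $\tau\le D^2$, the minimax squared error for $\nabla\log p^\tau$ over $\mathcal P_D$ is of order $\tau^{-1}\min\{1,(D^2/\tau)^{d/2}/n\}$. There is no logarithmic factor and no assumption on a density.

\paragraph{Adaptation to the shift radius.}
If $\varepsilon^2\le a$, the estimator \eqref{eq:est} does not depend on $\varepsilon$ on the window. No estimator adapts to all radii. To see this, take $[a,b]=[1,2]$ and $p=\delta_0$, and suppose the unshifted risk of $\hat m_n$ tends to zero. Then $\hat m_n\to0$ locally in measure. By Fatou's lemma, the expectation of \eqref{eq:heat} at $q=\delta_{\varepsilon e_1}$ has lower limit at least $\varepsilon^2/2$, whereas the zero score achieves $d\log2$ for every $\varepsilon$.

\section{Adaptation to Intrinsic Dimension}

We now place the blanket around the data. Scan the sample, keeping each point whose distance to all previously kept points exceeds $\sqrt a$. Call the resulting net $\mathcal C$, and put
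\begin{equation}\label{eq:net}
\beta=\sum_{c\in\mathcal C}\sum_{j\ge1}\frac7{8^j}\,\mathrm{Unif}\big(\B(c,2^j\sqrt{da})\big),
\qquad
\hat\mu=\frac{\sum_{i=1}^n\delta_{X_i}+\beta}{n+|\mathcal C|}\in\mathcal P_2 .
\end{equation}
The only input besides the data is $a$. Let $G_d(x)=d\log(1+x/d)$, and let $\Delta$ be the distance from a fresh draw of $p$ to the sample. Define
\[
\Theta_n=\inf_{(A_j)}\sum_j\min\{p(A_j),1/n\}+\E\big[G_d(\Delta^2/a);\ \Delta^2>a\big],
\]
where the infimum is over countable Borel partitions of $\operatorname{supp}p$ into sets of diameter at most $\sqrt a$.

\begin{theorem}\label{thm:oracle}
For all $p,q\in\mathcal P_2$ and $0<\gamma\le1$,
\[
\E\,\KL(q^a\|\hat\mu^a)\le\Big(\frac12+\gamma\Big)\frac{\W^2(p,q)}a+C_\gamma\,\Theta_n .
\]
The constant $C_\gamma$ depends only on $\gamma$.
\end{theorem}

By \eqref{eq:heat} and \eqref{eq:db}, twice this bound controls $(T-t_0)\E\,\mathcal L_q$ for the score of $\hat\mu$. No support assumption is made.

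\subsection{Minimax Optimality}
For an integer $1\le k\le d$, let $\M$ consist of the laws in $\mathcal P_D$ whose support can be covered by $(3D/r)^k$ balls of radius $r$, for every $0<r\le D$. Thus $\mathcal M_{d,D}=\mathcal P_D$, and $\M$ contains the subspace class of \cite{LCZY}. Given a finite union of compact $k$-dimensional $C^1$ manifolds, every law on it belongs to $\M$ once $D$ is large enough. The support is unknown to the estimator.

\begin{theorem}\label{thm:lowdim}
For $1\le k<d$ and all $n\ge1$, $D>0$, $\varepsilon\ge0$ and $0<t_0<T<\infty$,
\[
\mathfrak R^\star(\M)\ \asymp_d\ \frac1{T-t_0}\,\Psi\big(\delta_k\Lambda(\delta_k)+\dsh\Lambda(\dsh)\big).
\]
\end{theorem}

In contrast with Theorem~\ref{thm:main}, the factor $\Lambda$ now also multiplies the statistical term. In positive codimension, a whole light sheet of data can lie along the transition layer created by a heavy parallel sheet.

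On long windows we can also track the ambient dimension. Put $\Gamma_1=\sqrt d$, $\Gamma_2=\log(1+d)$, and
\[
\bar\delta_k=\min\{\delta_k,\delta_k^{2/k}\}\quad(k\ge3),\qquad \bar\delta_k=\Gamma_k\delta_k\quad(k=1,2).
\]

\begin{theorem}\label{thm:dimfree}
Let $1\le k\le d$, $T\ge2t_0$ and $R\ge1$. If $k\le2$, assume also that $\delta_k\le1$ and $R^2\ge C(d+\log n)$ for a sufficiently large universal $C$. Then
\[
\mathfrak R^\star(\M)\ \asymp_k\ \frac d{T-t_0}\,\Psi\Big(\frac{\bar\delta_k+\dsh}d\Big).
\]
\end{theorem}

For $k\ge3$, $\delta_k\le1$ and $\dsh\le d$, the right side has order $(\delta_k+\dsh)/(T-t_0)$, and the score of \eqref{eq:net} attains it without knowing $k$, $D$ or $\varepsilon$. So the subspace rate of \cite{LCZY} extends to all sets of covering dimension $k\ge3$, with constants free of $d$. For $k=1,2$, the factors $\sqrt d$ and $\log(1+d)$ are unavoidable over this class.

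\section{From Robust Estimation to Robust Generation}

For a class $\mathcal P$, define the minimax generation risk
\[
\mathfrak K^\star(\mathcal P)=\inf_{\hat\pi}\sup_{p\in\mathcal P}\ \sup_{\W(q,p)\le\varepsilon}\E\,\KL(q_{t_0}\|\hat\pi),
\]
where $\hat\pi$ ranges over estimated probability measures. Since KL divergence is invariant under dilation, $q_{t_0}$ may be replaced by $q^a$.

\begin{theorem}\label{thm:kl}
For $1\le k\le d$ and all $n\ge1$, $D>0$, $\varepsilon\ge0$ and $t_0>0$,
\[
\mathfrak K^\star(\M)\asymp_d\log(1+\delta_k+\dsh).
\]
Under the conditions on $R$ and $\delta_k$ in Theorem~\ref{thm:dimfree}, we have $\mathfrak K^\star(\M)\asymp_kG_d(\bar\delta_k+\dsh)$.
\end{theorem}

The case $k=d$ removes all parameter restrictions from \cite[Theorem 6.1]{LCZY}.

\section{Discussion}

The robust minimax rate is now known for all parameter values, both on balls and on sets of lower covering dimension. Two limitations remain. First, the constants in Theorems~\ref{thm:stab}, \ref{thm:main} and~\ref{thm:lowdim} depend on $d$, and those in Theorem~\ref{thm:dimfree} depend on $k$; we have not determined their optimal growth. Second, our results are statistical, and do not address network training or the discretization of the reverse process.

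\appendix

\section{Proofs for Score Stability}\label{app:stab}

All losses are invariant under the scaling $(x,\tau)\mapsto(\lambda x,\lambda^2\tau)$. When we normalize $\tau=1$, we write $m_\mu=m_\mu^1$ and $\I=\I_1$.

\begin{lemma}\label{lem:growth}
For every nonzero finite measure $\mu$ there is a function $0\le\xi_\mu\le\operatorname{diam}\operatorname{supp}\mu$ on $\operatorname{supp}\mu$ such that
\[
|m_\mu(y)-x|\le\xi_\mu(x)+4|y-x|\quad(x\in\operatorname{supp}\mu,\ y\in\R^d),
\qquad \int e^{\xi_\mu^2/8}\,\rmd\mu\le C_d\,\mu(\R^d).
\]
\end{lemma}

\begin{proof}
Let $A(x)=\int e^{-|x'-x|^2/8}\mu(\rmd x')/\mu(\B(x,1))$ and $r=|y-x|$. We have $|y-x'|^2\ge|x'-x|^2/2-r^2$ for all $x'$, and $|y-x'|^2\le2r^2+2$ for $x'\in\B(x,1)$. Hence the posterior mean of $e^{|x'-x|^2/8}$ given $y$ is at most $A(x)e^{1+3r^2/2}$. Jensen's inequality gives
\[
|m_\mu(y)-x|^2\le8+8\log A(x)+12r^2 .
\]
Take $\xi_\mu$ to be the smaller of $(8+8\log_+A)^{1/2}$ and the diameter. Finally, tile $\R^d$ by cubes $Q$ of diameter one. Since $\mu(\B(x,1))\ge\mu(Q)$ for $x\in Q$,
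\[
\int A\,\rmd\mu\le\int\sum_Q\sup_{x\in Q}e^{-|x-x'|^2/8}\,\mu(\rmd x')\le C_d\,\mu(\R^d).\qedhere
\]
\end{proof}

We use two consequences repeatedly. First, if $\zeta\ge0$ and $\E e^{\zeta^2/C_d}\le C_d$, there is a constant $K_d$ with
\begin{equation}\label{eq:tail}
\E[\zeta^2;\ \zeta>K_dL]\le C_de^{-2L^2}\qquad(L\ge1).
\end{equation}
Second, $m_\mu$ grows at most linearly and $\dv m_\mu\ge0$. Thus, for any constant vector $x$ and Lipschitz $h\ge0$ with Gaussian decay of $h$ and $\nabla h$,
\begin{equation}\label{eq:ibp}
\int h\,\dv m_\mu=-\int\nabla h\cdot(m_\mu-x)\le\int|\nabla h|\,|m_\mu-x| .
\end{equation}

\begin{lemma}\label{lem:coupled}
If $(X,X')$ couples $p,q\in\mathcal P_2$ and $V=X'-X$, then
\[
\I(q\|p)\le C_d\,\E\big[|V|^2\big(1+|V|+\xi_p(X)+\xi_q(X')\big)\big].
\]
\end{lemma}

\begin{proof}
Write $z=y-X$, $z'=y-X'$, $\phi=\varphi(z)$, $\phi'=\varphi(z')$, $f=\E\phi$, $f'=\E\phi'$ and $U=m_q-m_p$. Let $m_\lambda$ be the denoiser of $e^\lambda p+q$, and put $v_\lambda=\dv m_\lambda$. Define
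\[
h=(\sqrt{\phi'}-\sqrt\phi)^2,\qquad h_\lambda=(\phi'-e^\lambda\phi)_+ .
\]

\emph{Step 1: a pointwise bound.} We claim that wherever $u:=\log(f'/f)\ge0$,
\begin{equation}\label{eq:point}
f'|U|^2\le C\,\E\Big[(\phi+\phi')|V|^2+h\,v_0+\int_1^\infty h_\lambda v_\lambda\,\rmd\lambda\Big].
\end{equation}
Suppose first that $u\ge3$, and let $\lambda\in[u-2,u-1]$. Then $\E h_\lambda\ge f'-e^\lambda f\ge f'/2$. The posterior under $e^\lambda p+q$ mixes the posteriors under $q$ and $p$ with weights $\theta$ and $1-\theta$, where $\theta=(1+e^{\lambda-u})^{-1}$. Therefore $v_\lambda\ge\theta(1-\theta)|U|^2\ge|U|^2/10$, and \eqref{eq:point} follows.

For $0\le u\le3$, use the identity
\begin{align*}
\frac{2ff'}{f+f'}\,U&=\E\big[\phi'(X'-m_0)-\phi(X-m_0)\big]\\
&=\E\Big[(\sqrt{\phi'}-\sqrt\phi)\big(\sqrt{\phi'}(X'-m_0)+\sqrt\phi(X-m_0)\big)\Big]+\E\big[\sqrt{\phi\phi'}\,V\big].
\end{align*}
By Cauchy--Schwarz, the squared norm of the right side is at most
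\[
4(f+f')\,v_0\,\E h+2\sqrt{ff'}\;\E\big[\sqrt{\phi\phi'}\,|V|^2\big].
\]
Since $f\asymp f'$, this proves \eqref{eq:point}.

\emph{Step 2: gradients.} We show that
\begin{equation}\label{eq:grad}
|\nabla h|+\int_1^\infty|\nabla h_\lambda|\,\rmd\lambda\le3|V|^2\big[\phi\,(1+|z|)^3+\phi'(1+|z'|)^3\big].
\end{equation}
Suppose $g:=\log(\phi'/\phi)=V\cdot z'+|V|^2/2\ge0$. Then $\min\{1,g\}\le|V|(1+|z'|)$, so $\sqrt{\phi'}-\sqrt\phi\le\sqrt{\phi'}\,|V|(1+|z'|)$. Consequently,
\[
|\nabla h|\le(\sqrt{\phi'}-\sqrt\phi)\big[(\sqrt{\phi'}-\sqrt\phi)|z'|+\sqrt\phi\,|V|\big]\le\phi'|V|^2(1+|z'|)^3.
\]
The case $g<0$ is symmetric. Next, $|\nabla h_\lambda|\le\mathbf 1_{\{g>\lambda\}}(\phi'|z'|+e^\lambda\phi|V|)$, whose integral over $\lambda\ge1$ is at most $\mathbf 1_{\{g>1\}}\phi'(g|z'|+|V|)$. When $g>1$ we have $|V|(1+|z'|)\ge1$. Hence $|V|\le|V|^2(1+|z'|)$ and $g\le|V|^2(1+|z'|)^2$, which gives \eqref{eq:grad}.

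\emph{Step 3: integration.} Each $m_\lambda(y)$ is a convex combination of $m_p(y)$ and $m_q(y)$. By Lemma~\ref{lem:growth},
\[
|m_\lambda(y)-X|\le\xi_p(X)+\xi_q(X')+|V|+4|z|+4|z'| .
\]
Integrate \eqref{eq:point} in $y$. For fixed $(X,X')$, apply \eqref{eq:ibp} with $x=X$, and then use \eqref{eq:grad} and $z=z'+V$. This bounds the integral of $f'|U|^2$ over $\{f'\ge f\}$ as required. On $\{f'<f\}$, bound $f'|U|^2$ by $f|U|^2$ and exchange $p$ and $q$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:stab}]
Normalize $\tau=1$. We prove
\begin{equation}\label{eq:linear}
\I(q\|p)\le C_d\big(Lx+e^{-L^2}\big)\quad(L\ge1),
\qquad \I(q\|p)\le C_d(1+D)\,x .
\end{equation}
The choice $L^2=\log(e+1/x)$ then gives the theorem.

Take a coupling with $\E|V|^2\le x$. Let $F=\{|V|>L\}$, so that $\eta:=\PP(F)\le x/L^2$. Let $\tilde X$ equal $X$ on $F$ and $X'$ otherwise, and let $\tilde q$ be its law. Splitting according to $F^c$ and $F$ gives $q=\mu+\mu_1$ and $\tilde q=\mu+\mu_2$. By convexity and $\mu\le\tilde q$,
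\begin{equation}\label{eq:split}
\I(q\|p)\le\I(\mu_1\|p)+2\I(\mu\|\tilde q)+2\I(\tilde q\|p).
\end{equation}
Jensen's inequality and Lemma~\ref{lem:growth} give
\[
\I(\mu_1\|p)\le\E\big[|m_p(X'+Z)-X'|^2;F\big]\le C_d\,x+C\,\E[\xi_p(X)^2;F].
\]
For the second term, note that $\mu^1(m_\mu-m_{\tilde q})=-\mu_2^1(m_{\mu_2}-m_{\tilde q})$. Outside $S=\{\mu^1<\mu_2^1\}$, we therefore have $\mu^1|m_\mu-m_{\tilde q}|^2\le\mu_2^1|m_{\mu_2}-m_{\tilde q}|^2$. Also $\int_S\mu^1\le\eta$. Put $\zeta=|m_{\tilde q}(\tilde X+Z)-\tilde X|$ and $F'=F\cup\{\tilde X+Z\in S\}$. Then Jensen's inequality gives
\[
\I(\mu\|\tilde q)\le\E[\zeta^2;F'],\qquad \PP(F')\le2\eta .
\]
For the third term, Lemma~\ref{lem:coupled} with $\tilde V=\tilde X-X$ and $|\tilde V|\le L$ gives
\[
\I(\tilde q\|p)\le C_dLx+C_d\,\E\big[|\tilde V|^2\big(\xi_p(X)+\xi_{\tilde q}(\tilde X)\big)\big].
\]

By Lemma~\ref{lem:growth}, each of $\xi_p(X)$, $\xi_{\tilde q}(\tilde X)$ and $\zeta$ satisfies \eqref{eq:tail}. Split each expectation above according to whether the relevant variable exceeds $K_dL$. The parts below the threshold total at most $C_d(L^2\eta+Lx)\le C_dLx$, and the rest at most $C_de^{-L^2}$. This is the first bound in \eqref{eq:linear}. For the second, take $L=1+D$. Then $p$ and $\tilde q$ are supported in $\B(0,2L)$, all three variables are at most $4L$, and there is no tail term.
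\end{proof}

Sharpness is proved in Appendix~\ref{app:layer}.

\section{Proofs for Robust Score Upper Bounds}\label{app:upper}

\subsection{A Leave-One-Out Inequality under Shift}
Normalize $\tau=1$. Let $(X_i,X_i')$, $0\le i\le n$, be independent draws from an optimal coupling of $p$ and $q$. The estimator sees only $X_1,\dots,X_n$. Put $V_i=X_i'-X_i$, $V=V_0$ and $Y=X_0'+Z$. Fix a deterministic measure $\beta$ of mass $M\ge0$, and define
\begin{gather*}
\sigma=\sum_{i=0}^n\delta_{X_i},\qquad \sigma'=\sum_{i=0}^n\delta_{X_i'},\qquad \nu=\sigma+\beta,\qquad \nu'=\sigma'+\beta,\\
w_i(y)=\frac{\varphi(y-X_i)}{\nu^1(y)},\qquad U_i=X_i-m_{\nu-\delta_{X_i}} .
\end{gather*}
The estimator is $\hat m=m_{\nu-\delta_{X_0}}$. We have
\begin{equation}\label{eq:update}
X_i-m_\nu=(1-w_i)\,U_i .
\end{equation}

\begin{lemma}\label{lem:loo}
Suppose $p$ and $\beta$ are supported in $\B(0,\rho)$, where $\rho\ge1$, and $M\le C_dn$. Then
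\[
\E\,\ell_1(q,\hat m)\le\varepsilon^2+2A+2B+2F,
\]
where
\[
A=\E\big[w_0(Y)|U_0(Y)|^2\big],\qquad B=\frac{\E\int\beta^1\dv m_{\nu'}}{n+1},\qquad F=\frac{\E\,\I(\nu'\|\nu)}{n+1}.
\]
Moreover, for every $L\ge1$,
\begin{align}
B&\le C_d\min\Big\{\frac\rho n\int|\nabla\beta^1|+\varepsilon^2,\ \frac{LM}n+e^{-L^2}\Big\},\label{eq:B}\\
F&\le C_d\min\big\{\rho\,\varepsilon^2,\ L\varepsilon^2+e^{-L^2}\big\}.\label{eq:F}
\end{align}
\end{lemma}

\begin{proof}
Given the unordered collection of pairs, $X_0'$ has law $\sigma'/(n+1)$. Applying \eqref{eq:pyth} conditionally,
\begin{align*}
\E|m_q(Y)-X_0'|^2&\ge\E|m_{\sigma'}(Y)-X_0'|^2\\
&=\E|m_\nu(Y)-X_0'|^2-\frac{\E\,\I(\sigma'\|\nu)}{n+1}.
\end{align*}
By \eqref{eq:update},
\[
|\hat m-X_0'|^2-|m_\nu-X_0'|^2=(2w_0-w_0^2)|U_0|^2+2w_0U_0\cdot V\le2w_0|U_0|^2+|V|^2 .
\]
Thus $\E\,\ell_1(q,\hat m)\le\varepsilon^2+2A+\E\,\I(\sigma'\|\nu)/(n+1)$. Since $\sigma'\le\nu'$, we have $\I(\sigma'\|\nu)\le2\I(\sigma'\|\nu')+2\I(\nu'\|\nu)$. With $f=\sigma'*\varphi$, the law of total variance gives
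\[
f\,|m_{\sigma'}-m_{\nu'}|^2=\beta^1\frac{f\beta^1}{(f+\beta^1)^2}|m_{\sigma'}-m_\beta|^2\le\beta^1\dv m_{\nu'} .
\]
This proves the first assertion.

For \eqref{eq:B} we may assume $\beta\ne0$. Observe that
\[
|m_{\nu'}(y)|\le2\rho+\sum_{i:\,|X_i'|>2\rho}|X_i'|\,\frac{\varphi(y-X_i')}{\beta^1(y)},
\qquad |\nabla\beta^1(y)|\le(|y|+\rho)\,\beta^1(y).
\]
Each index in the sum has $|X_i'|\le2|V_i|$. Hence \eqref{eq:ibp} yields
\[
\int\beta^1\dv m_{\nu'}\le2\rho\int|\nabla\beta^1|+C_d\sum_i|V_i|^2 .
\]
Alternatively, apply \eqref{eq:ibp} to each $\varphi(\cdot-x)$ and use Lemma~\ref{lem:growth} and \eqref{eq:tail}:
\[
\int\beta^1\dv m_{\nu'}\le C_d\int(1+\xi_{\nu'})\,\rmd\beta\le C_d\big(LM+ne^{-L^2}\big).
\]
Finally, after normalization, $\nu$ and $\nu'$ have squared Wasserstein distance at most $\sum_i|V_i|^2/(n+1+M)$. Applying \eqref{eq:linear} gives \eqref{eq:F}.
\end{proof}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:main}}

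\emph{Step 1: a fixed time.} Let $\tau\ge\tau_*$ and normalize $\tau=1$. The blanket has mass $M\le C_dD^d\le C_dn$. Let $D_1=D\vee1$ and $h(y)=\sup_{|x|\le2D_1}\varphi(y-x)$. Always $|U_i|\le3D$, so the event $|V|>D_1$ contributes at most $9\varepsilon^2$ to $A$. Off this event, $\varphi(y-X_0')\le h(y)$. By exchangeability,
\[
A\le9\varepsilon^2+\frac1{n+1}\,\E\int h\sum_{i=0}^nw_i|U_i|^2 .
\]
If $D\le1$, there is no blanket, $B=0$, and the integral is at most $9D^2\int h\le C_dD^2$.

If $D>1$, Jensen's inequality on the ball $\B(x,r)$ shows that, for $|x|\le D$,
\[
\beta^1(y)\ge2e^{-r^2/2}\varphi(y-x)\ge\varphi(y-x).
\]
Hence $w_i\le1/2$, and \eqref{eq:update} gives $\sum_iw_i|U_i|^2\le4\dv m_\nu$. By \eqref{eq:ibp}, the integral is at most $8D\int|\nabla h|\le C_dD^d$. The blanket is a bounded multiple of Lebesgue measure on a ball, so $\int|\nabla\beta^1|\le C_dD^{d-1}$, and \eqref{eq:B} gives $B\le C_d(D^d/n+\varepsilon^2)$.

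Undo the normalization, and write $\delta_d(\tau)$ for $\delta_d$ with $a$ replaced by $\tau$. We have shown
\begin{equation}\label{eq:fixed}
\E\,\ell_\tau(q,\hat m^\tau)\le C_d\Big(\delta_d(\tau)+\frac{\varepsilon^2}\tau\Big)+2F_\tau,
\end{equation}
where $F_\tau=\E\,\I_\tau(\nu'\|\nu)/(n+1)$. By \eqref{eq:F},
\begin{equation}\label{eq:Ffixed}
F_\tau\le C_d\,\frac{\varepsilon^2}\tau\min\Big\{1+\frac D{\sqrt\tau},\ \sqrt{\log(e+\tau/\varepsilon^2)}\Big\}.
\end{equation}

\emph{Step 2: windows above $\tau_*$.} Suppose $a\ge\tau_*$, and put $\delta=\delta_d+\dsh\Lambda(\dsh)$. Then $\delta\le3$. For $\tau\ge a$, the first term of \eqref{eq:fixed} and the right side of \eqref{eq:Ffixed} are at most $(a/\tau)^{1/2}$ times their values at $a$. Also $\int_a^b(a/\tau)^{1/2}\,\rmd\tau/\tau\le2(1-a/b)$.

There is a second bound on $F_\tau$. The blanket is constant on each block $[r^2,4r^2)$. Applying \eqref{eq:db} on each block and summing a geometric series gives
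\[
\int_a^bF_\tau\,\frac{\rmd\tau}\tau\le3\dsh=3\Big(1-\frac ab\Big)\frac b{b-a}\,\dsh .
\]
Taking the better of the two bounds, we obtain
\begin{equation}\label{eq:window}
\int_a^b\E\,\ell_\tau(q,\hat m^\tau)\,\frac{\rmd\tau}\tau\le C_d\Big(1-\frac ab\Big)\delta .
\end{equation}

\emph{Step 3: arbitrary windows.} If $\delta\le1$, then $a\ge\tau_*$, and \eqref{eq:window} is at most $C_d\Psi(\delta)$. If $\delta>1$, put $a'=a\vee\tau_*$ and note that $a'\le\delta^2a$. Use $\ell_\tau\le d$ below $a'$ and Step 2 above $a'$. The integrated risk is at most
\[
d\log\frac{a'\wedge b}a+C_d\Big(1-\frac{a'}b\Big)_+\le C_d\min\Big\{\log\frac ba,\ \log(1+\delta)\Big\}.
\]
For $b\ge2a$ this is at most $C_d\Psi(\delta)$ by definition. For $b<2a$ the same holds because $\Psi(\delta)\ge(1-a/b)\log2\ge c\log(b/a)$. \qed

\section{Proofs for Adaptation to Intrinsic Dimension}\label{app:lowdim}

Normalize $a=1$, so that $D=R$. We first record a property of the blanket \eqref{eq:net}. Suppose $x$ is at distance $\Delta$ from the sample, hence within $\Delta+1$ of some $c\in\mathcal C$. There is $j\ge1$ with $2^j\le4+2\Delta/\sqrt d$ and $\B(x,\sqrt d)\subseteq\B(c,2^j\sqrt d)$. Jensen's inequality on the smaller ball gives $\beta^1(y)\ge2^{-j(d+3)}e^{-d/2}\varphi(y-x)$. Therefore
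\begin{equation}\label{eq:dom}
\log\Big(1+\frac{\varphi(y-x)}{\beta^1(y)}\Big)\le Cd\log\Big(2+\frac\Delta{\sqrt d}\Big)\qquad(y\in\R^d).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:oracle}}
Use the coupled samples of Appendix~\ref{app:upper}, and let $f$ and $f'$ be the densities of $\sigma*\varphi/(n+1)$ and $\sigma'*\varphi/(n+1)$. Then
\[
\E\,\KL(q^1\|\hat\mu^1)=\E\log\frac{q^1}{f'}(Y)+\E\log\frac{f'}f(Y)+\E\log\frac f{\hat\mu^1}(Y).
\]
Given the unordered collection of pairs, $Y$ has density $f'$. So the first term is $-\E\,\KL(f'\|q^1)\le0$, and the second is at most $\W^2(p,q)/2$ by \eqref{eq:db}. With $S=(n+|\mathcal C|)\hat\mu^1$, the third is at most
\[
\frac{\E|\mathcal C|}n+\E\log\Big(1+\frac{\varphi(Y-X_0)}{S(Y)}\Big).
\]
Fix an admissible partition, and put $\omega=\sum_j\min\{p(A_j),1/n\}$. Each cell contains at most one net point, so $\E|\mathcal C|\le n\omega$. If $K$ counts the sample points in the cell of $X_0$, then $\E(1+K)^{-1}\le\omega$.

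Suppose $J\ge1$ sample points lie within distance $r$ of $X_0$. Each of them satisfies
\[
\E_Z\frac{\varphi(Y-X_0)}{\varphi(Y-X_i)}=e^{(X_0-X_i)\cdot V+|X_0-X_i|^2}\le e^{r|V|+r^2}.
\]
The harmonic mean inequality, Jensen's inequality and $r|V|\le\gamma|V|^2+r^2/(4\gamma)$ give
\[
\E_Z\log\Big(1+\frac{\varphi(Y-X_0)}{S(Y)}\Big)\le\gamma|V|^2+\log\Big(1+\frac1J\,e^{r^2(1+1/(4\gamma))}\Big).
\]
Let $\Delta$ be the distance from $X_0$ to the sample. If $\Delta\le1$, take $r=1$ and $J=K\vee1$; the last logarithm is at most $C_\gamma/(1+K)$. If $1<\Delta^2\le d$, take $r=\Delta$ and $J=1$; it is at most $C_\gamma\Delta^2\le C_\gamma G_d(\Delta^2)$. If $\Delta^2>d$, use \eqref{eq:dom} instead, which gives $CG_d(\Delta^2)$. Taking expectations and the infimum over partitions proves the theorem. \qed

\subsection{Covering Bounds and Long Windows}
Let $p\in\M$ and $R\ge1$. For $r\le2R$, the support splits into at most $(6R/r)^k$ cells of diameter at most $r$. Since $s(1-s)^n\le1/n$ on $[0,1]$, and $\Delta\le2R$,
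\begin{equation}\label{eq:nn}
\PP(\Delta>r)\le6^k\delta_k\,r^{-k}\qquad(r>0).
\end{equation}
Hence
\[
\Theta_n\le2\min\{1,6^k\delta_k\}+\int_1^\infty\frac{2r}{1+r^2/d}\min\{1,6^k\delta_kr^{-k}\}\,\rmd r .
\]
If $\delta_k\le1$, this is at most $C_k\delta_k$ for $k\ge3$ and at most $C\Gamma_k\delta_k$ for $k\le2$. If $\delta_k\ge1$, split the integral at $r_0=\delta_k^{1/k}$. The part below $r_0$ is at most $G_d(r_0^2)$. The part above is at most $C_kd$, and for $k\ge3$ it is also at most $C_kr_0^2/(1+r_0^2/d)\le C_kG_d(r_0^2)$. In summary,
\begin{equation}\label{eq:theta}
\Theta_n\le C_d\log(1+\delta_k),\qquad\text{and}\qquad \Theta_n\le C_kG_d(\bar\delta_k)\quad\text{if $k\ge3$ or $\delta_k\le1$}.
\end{equation}

To handle large shifts, construct \eqref{eq:net} at the scale $a'=a\vee(\varepsilon^2/d)$. The quantity $\Theta_n$ is nonincreasing in the scale, so Theorem~\ref{thm:oracle} gives
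\begin{equation}\label{eq:late}
d\log\frac{a'}a+\E\,\KL(q^{a'}\|\hat\mu^{a'})\le C\big(G_d(\dsh)+\Theta_n\big).
\end{equation}
Use the zero score below $a'$ and the score of $\hat\mu$ above $a'$. By \eqref{eq:db}, and by comparison with the zero score on the whole window,
\begin{equation}\label{eq:long}
(T-t_0)\,\mathfrak R^\star(\M)\le C\min\Big\{d\log\frac ba,\ G_d(\dsh)+\sup_{p\in\M}\Theta_n\Big\}.
\end{equation}
With \eqref{eq:theta}, this proves the upper bound in Theorem~\ref{thm:dimfree}.

\subsection{Short Windows}

\begin{lemma}\label{lem:short}
Let $\tau=1$, $D=R\ge1$ and $\delta=R^k/n+\varepsilon^2$. There is an estimator using $2n$ samples such that, for $p\in\M$ and $\W(p,q)\le\varepsilon$,
\[
\E\,\ell_1(q,\hat m)\le C_d\,\delta\min\big\{R,\ \sqrt{\log(e+1/\delta)}\big\}.
\]
\end{lemma}

\begin{proof}
Build the blanket \eqref{eq:net} from a pilot sample of size $n$, and restrict it to the ball of radius $\rho=R+\sqrt d$. The bound \eqref{eq:dom} still holds for $|x|\le R$. The mass satisfies $M\le\min\{n,(6R)^k\}$, and $\int|\nabla\beta^1|\le\sqrt d\,M$. Apply Lemma~\ref{lem:loo} to the other $n$ samples, conditionally on the pilot. It bounds $B+F$ by
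\begin{equation}\label{eq:target}
C_d\min\{R\delta,\ L\delta+e^{-L^2}\}.
\end{equation}
It remains to bound $A$ by \eqref{eq:target}; we then take $L^2=\log(e+1/\delta)$.

Let $u(y)=\log[w_0(y)/(1-w_0(y))]$ and $\psi=\log(1+e^u)$. Then $\nabla u=U_0=X_0-\hat m$ and $\nabla\psi=w_0U_0$. Partition the support into at most $(6R)^k$ cells of diameter at most one. Let $K$ count the points $X_1,\dots,X_n$ in the cell of $X_0$, and let $\Delta$ be the distance from $X_0$ to the pilot. By a direct comparison of Gaussian kernels and by \eqref{eq:dom},
\[
\psi(y)\le\bar\psi(y):=\begin{cases}\log\big(1+K^{-1}e^{|y-X_0|+1}\big),&K\ge1,\\ C_d\log(2+\Delta),&K=0.\end{cases}
\]
In both cases $|\nabla\bar\psi|\le\bar\psi$. With $\phi'=\varphi(\cdot-X_0')$, integrate by parts and then apply \eqref{eq:ibp} to $\phi'\bar\psi$:
\begin{align*}
\int\phi'w_0|U_0|^2&=\int\phi'\psi\,\big[\dv\hat m+(y-X_0')\cdot U_0\big]\\
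&\le2\int\phi'\bar\psi\,(1+|y-X_0'|)\,|U_0| .
\end{align*}
Put $H=\bar\psi(Y)(1+|Z|)$, so that $A\le2\E[H|U_0(Y)|]$. By \eqref{eq:update}, $|U_0|=|X_0-m_\nu|+w_0|U_0|$. Moreover $2Hw_0|U_0|\le\frac12w_0|U_0|^2+2H^2$, and $A<\infty$ because $U_0$ is bounded. With $\xi=\xi_\nu(X_0)$, Lemma~\ref{lem:growth} gives
\[
A\le4\E\big[H(\xi+4|V|+4|Z|)\big]+4\E H^2 .
\]
For $K\ge1$ we have $\bar\psi(Y)\le|V|\mathbf 1_{\{|V|>1\}}+e^{|Z|+2}/K$. Together with $\E(1+K)^{-1}\le(6R)^k/n$ and \eqref{eq:nn}, this yields
\[
\E[H(1+|Z|)]+\E H^2\le C_d\delta .
\]
Since $H|V|\le H^2+|V|^2$, we conclude that $A\le C_d\delta+4\E[H\xi]$.

The bound $\xi\le2\rho$ gives $A\le C_dR\delta$. By exchangeability and $M\le n$, we also have $\E e^{\xi^2/8}\le C_d$. Now use $H\xi\le K_dLH+H^2+\xi^2\mathbf 1_{\{\xi>K_dL\}}$ and \eqref{eq:tail} to obtain $A\le C_d(L\delta+e^{-L^2})$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lowdim}]
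If $R\le2$, then $\delta_k\asymp_d\delta_d$ and Theorem~\ref{thm:main} applies. Let $R>2$ and $\delta=\delta_k+\dsh$. Since $\Lambda$ is nonincreasing, it suffices to prove the bound $C_d\Psi(\delta\Lambda(\delta))$. By \eqref{eq:theta} and \eqref{eq:long},
\[
(T-t_0)\,\mathfrak R^\star(\M)\le C_d\min\{\log(b/a),\ \log(1+\delta)\}.
\]
This suffices if $b\ge2a$ or $\delta\ge1$. Otherwise $n\ge2$, and the last display is at most $C_d(1-a/b)\,\delta\,b/(b-a)$. Applying Lemma~\ref{lem:short} at each $\tau\in[a,b]$, with sample size $\lfloor n/2\rfloor$, gives the alternative bound
\[
C_d(1-a/b)\,\delta\min\big\{R,\sqrt{\log(e+1/\delta)}\big\}.
\]
The better of the two is at most $C_d(1-a/b)\,\delta\Lambda(\delta)$. Since $\delta\Lambda(\delta)\le2$, this is at most $C_d\Psi(\delta\Lambda(\delta))$.
\end{proof}

\section{Proofs for Lower Bounds and Minimax Optimality}\label{app:lower}

\begin{proposition}\label{prop:lower}
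Let $1\le k\le d$. Each quantity below is a lower bound on the expectation of \eqref{eq:heat} for every estimator, under some prior on pairs $(p,q)$ with $p\in\M$, $\W(p,q)\le\varepsilon$ and uniformly bounded supports.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $c\,d\,\Psi(\dsh/d)$.
\item $c_k\,d\,\Psi(\delta_k^{2/k}/d)$, if $\delta_k\ge C_k$.
\item $c_k(1-a/b)\min\{1,\delta_k\}$.
\item $c\,\Gamma_k\delta_k$, if $k\le2$, $b\ge2a$, $\delta_k\le1$ and $R^2\ge C(d+\log n)$.
\item $c\,(1-a/b)\,\dsh\Lambda(\dsh)$, if $\Lambda(\dsh)\ge8$.
\item $c_k(1-a/b)\,\delta_k\Lambda(\delta_k)$, if $k<d$ and $\Lambda(\delta_k)\ge8$.
\end{enumerate}
\end{proposition}

This implies the lower bounds in Theorems~\ref{thm:main}, \ref{thm:lowdim} and~\ref{thm:dimfree}. Indeed, $\Psi$ is subadditive, so it suffices to treat each summand of its argument separately, and concavity gives $\Psi(x)\le d\Psi(x/d)\le(1-a/b)x$. Parts (i) and (v) give $c\Psi(\dsh\Lambda(\dsh))$. Parts (ii) and (iii) give $c_k\Psi(\delta_k)$, and (vi) improves this to $c_k\Psi(\delta_k\Lambda(\delta_k))$ when $k<d$. Parts (i)--(iv) give Theorem~\ref{thm:dimfree}.

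We normalize $a=1$ throughout the proof, and take $q=p$ except in (i) and (v).

\subsection{Unobserved Atoms: Parts (i), (ii) and (iv)}
We first note that
\begin{equation}\label{eq:Phi}
\int_1^b\min\{1,x/\tau\}\,\frac{\rmd\tau}\tau\ge\frac12\Psi(x).
\end{equation}
The integral equals $x(1-1/b)$ if $x\le1$, and $\log b$ if $x\ge b$. For $1<x<b$ it is at least both $1-1/b$ and $\log x$, which suffices.

Let $\Pi_r$ be the law of a vector in $\R^d$ with independent coordinates of density $s^{-1}\cos^2(\pi x/2s)$ on $[-s,s]$, where $s=r/\sqrt d$. It is supported in $\B(0,r)$, and each coordinate has Fisher information $\pi^2/s^2$. The van Trees inequality \cite{GL} bounds the Bayes squared error of each coordinate below by $(1/\tau+\pi^2/s^2)^{-1}$. Thus, for $\theta\sim\Pi_r$ and any map $m$,
\begin{equation}\label{eq:vt}
\tau^{-1}\E|m(\theta+\sqrt\tau Z)-\theta|^2\ge\tfrac1{11}\min\{d,r^2/\tau\}.
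\end{equation}
Taking $p=\delta_0$ and $q=\delta_\theta$ with $\theta\sim\Pi_\varepsilon$, and using \eqref{eq:Phi}, proves (i).

\begin{lemma}\label{lem:atoms}
Let $c_1,\dots,c_N$ lie in a subspace of dimension at most $k+1$, with $|c_i-c_j|\ge2(r_i+r_j)$ for $i\ne j$. Let $p$ put mass $h\le\min\{1/(2n),1/N\}$ at each $x_i=c_i+\theta_i$, where the $\theta_i\sim\Pi_{r_i}$ are independent. Put any remaining mass at a fixed point whose squared distance from every $\B(c_i,r_i)$ is at least $16\tau\log(1200/h)$. There is $K_k\ge1$ such that, if all $r_i^2\ge K_k\tau$, every estimator has
\[
\E\,\ell_\tau(p,\hat m)\ge\frac h{40}\sum_{i=1}^N\min\{d,r_i^2/\tau\}.
\]
\end{lemma}

\begin{proof}
We estimate the two terms in \eqref{eq:pyth}. With probability $h(1-h)^n\ge h/2$, the test point is $x_i$ and no sample point is. On this event the data are independent of $\theta_i$. By \eqref{eq:vt}, the first term, divided by $\tau$, is at least $\frac h{22}\sum_i\min\{d,r_i^2/\tau\}$.

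The second term is at most the error of decoding to the nearest atom. An atom $x$ is decoded as $x'$ with probability at most $e^{-|x-x'|^2/(8\tau)}$. Since $s\,e^{-s/8}\le6e^{-s/16}$, this term, divided by $\tau$, is at most
\[
6\sum_{x\ne x'}p(\{x\})\,e^{-|x-x'|^2/(16\tau)} .
\]
Pairs involving the fixed point contribute at most $Nh/100$. For the other pairs, $|x_i-x_j|\ge|c_i-c_j|/2$, and the centers are $4\sqrt{K_k\tau}$-separated in dimension $k+1$. By a packing bound, they contribute at most $Nh/100$ when $K_k$ is large. Each minimum in the first term is at least one, and $\frac1{22}-\frac1{50}>\frac1{40}$.
\end{proof}

\emph{Proof of (ii).} Let $J=\lceil(2n)^{1/k}\rceil$ and $r=R/(8\sqrt k\,J)$. Use the centers $4r\{0,\dots,J-1\}^k$, the common radius $r$, and $h=J^{-k}$. These laws belong to $\M$. Indeed, at a radius $\rho\ge2r$, cover the $k$-dimensional ball of radius $R/2$ containing the centers by $(1+2R/\rho)^k$ balls of radius $\rho/2$, and double them. At a radius $\rho<2r$, use $J^k\le(R/\rho)^k$.

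We have $r^2\asymp_k\delta_k^{2/k}$, so $r^2\ge2K_k$ if $C_k$ is large. Lemma~\ref{lem:atoms} gives the lower bound
\[
\frac1{40}\int_1^{b\wedge(r^2/K_k)}\min\{d,r^2/\tau\}\,\frac{\rmd\tau}\tau .
\]
If the integral stops before $b$, it is at least $\log2$, while the omitted part is at most $K_k$. So we may extend it to $b$ at the cost of a constant, and \eqref{eq:Phi} proves (ii).

\emph{Proof of (iv).} For bounded $d$ this follows from (iii), so assume $d$ is large. Let $\kappa=1/100$. For each $r=4^j\sqrt{2K_k}\le\sqrt d$ with $j\ge0$, use the centers
\[
\big(4r\mathbb Z^k\cap[0,\kappa R]^k\big)\times\{4r\}\subset\R^{k+1},
\]
each with radius $r$. They satisfy the separation condition. Their number at level $r$ lies between $(\kappa R/4r)^k$ and $(\kappa R/2r)^k$, so the total is at most $R^k\le n$. Set $h=1/(2n)$ and place the remaining mass at $-Re_1/2$. The assumption on $R$ ensures the distance condition for $\tau\le2$.

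To check the covering condition at a radius $\rho\le R$, note that atoms with $r\le\rho/10$ lie within $\rho/2$ of $[0,\kappa R]^k\times\{0\}$. They are covered by $(1+6\kappa R/\rho)^k$ balls. There are at most $2(5\kappa R/\rho)^k+1$ other atoms, so the total is at most $(3R/\rho)^k$. For $\tau\in[1,2]$, Lemma~\ref{lem:atoms} now gives
\[
\E\,\ell_\tau(p,\hat m)\ge c\,\delta_k\sum_rr^{2-k}\ge c\,\Gamma_k\delta_k .
\]
Integrating over $[1,2]$ proves (iv).

\subsection{Uncertain Weights: Part (iii)}
For any map $m$ and any point $y$,
\begin{equation}\label{eq:two}
\mu^\tau|m-m^\tau_\mu|^2+\nu^\tau|m-m^\tau_\nu|^2\ge\tfrac12\min\{\mu^\tau,\nu^\tau\}\,|m^\tau_\mu-m^\tau_\nu|^2 .
\end{equation}
In the remaining constructions, unused coordinates are pure Gaussian noise and integrate out of this bound.

Let $J=\max\{1,\lfloor\min(R/(8\sqrt k),n^{1/k})\rfloor\}$, $N=J^k\le n$, $\mathcal G=\{0,\dots,J-1\}^k$ and $r=(R\wedge1)/8$. For $\omega\in\{\pm1\}^{\mathcal G}$ and $0<\alpha\le1/4$, define
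\[
\pi_\omega=\frac1{2N}\sum_{g\in\mathcal G}\big[(1+\alpha\omega_g)\delta_{g+re_1}+(1-\alpha\omega_g)\delta_{g-re_1}\big].
\]
This law is supported in the ball of radius $R/4$ in $\R^k$. Let $\tau\in[1,2]$, and write $m_\omega$ for its denoiser. Summing over the lattice shows that, on the cube $|y-g|_\infty\le1/4$,
\[
\pi_\omega^\tau(y)\asymp_k1/N,\qquad |m_\omega(y)-g|\le C_k .
\]
Let $\omega'$ be obtained from $\omega$ by changing $\omega_g$ from $-1$ to $1$, and put $\phi_\pm=\varphi_\tau(y-g\mp re_1)$. Then
\begin{gather}
\pi_{\omega'}^\tau-\pi_\omega^\tau=\frac\alpha N(\phi_+-\phi_-),\label{eq:flip}\\
\pi_{\omega'}^\tau(m_{\omega'}-m_\omega)=\frac\alpha N\big[(\phi_++\phi_-)re_1+(\phi_+-\phi_-)(g-m_\omega)\big].\notag
\end{gather}
Since $|\phi_+-\phi_-|\le(\phi_++\phi_-)\,r|y_1-g_1|$, we have $|m_{\omega'}-m_\omega|\ge c_k\alpha r$ on a cube about $g$ whose side is a small constant depending on $k$.

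The squared Hellinger distance between $\pi_\omega$ and $\pi_{\omega'}$ is at most $2\alpha^2/N$. Choose $\alpha^2=N/(16n)$, so that the two laws of the sample have total variation distance at most $1/2$. Now apply Assouad's argument \cite[Section 2.7]{Tsy}: average over $\omega$, restrict the loss to the $N$ disjoint cubes, and on each cube use \eqref{eq:two} on the common part of the two sample laws. The average of $\E\,\ell_\tau$ is at least
\[
c_k\alpha^2r^2\asymp_k\min\{1,\delta_k\}.
\]
Integration over $[1,b\wedge2]$ proves (iii).

\subsection{The Transition Layer: Parts (v) and (vi)}\label{app:layer}
Let $x=\dsh$ for (v) and $x=\delta_k$ for (vi). Put $L=\Lambda(x)/4\ge2$, and define $\eta$ by $\eta/(1-\eta)=e^{-(L+2)^2/2}$. The three terms in the definition of $\Lambda$ give, respectively,
\[
L\le R/2,\qquad x\le\eta,\qquad b\le1+1/L .
\]
For the prior $(1-\eta)\delta_{-L}+\eta\delta_0$ on $\R$, the posterior log-odds of the atom at zero are
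\[
u_0(s)=\frac L\tau(s-s_\tau),\qquad s_\tau=\frac{\tau(L+2)^2-L^2}{2L}.
\]
For $\tau\in[1,b]$ we have $s_\tau\in[2,5]$. On the interval $S_\tau=[s_\tau-1/L,s_\tau+1/L]$, we thus have $|u_0|\le1$ and $s\in[3/2,11/2]$. Write $\varsigma(u)=1/(1+e^{-u})$.

\emph{Proof of (v).} Let $p$ be this prior, and put $\lambda=\sqrt{x/\eta}\le1$. Let $q$ equal either $p$ or $p'=(1-\eta)\delta_{-L}+\eta\delta_\lambda$, with equal probability. Then $\W^2(p,q)\le\varepsilon^2$, and the data have the same law in both cases. Under $p'$ the log-odds are $u_\lambda=u_0+\lambda(s-\lambda/2)/\tau$, so $2\lambda/3\le u_\lambda-u_0\le6$ on $S_\tau$. There the denoisers differ by
\[
(L+\lambda)\varsigma(u_\lambda)-L\varsigma(u_0)\ge cL\lambda,
\]
and both smoothed densities are at least $c\eta$. By \eqref{eq:two}, the average loss is at least $c\eta(L\lambda)^2/L=cLx$ at each $\tau\in[1,b]$. This proves (v).

The same computation at $\tau=1$ gives $\I(p'\|p)\ge cLx$. It proves sharpness in Theorem~\ref{thm:stab} when the minimum there is at least $8$. Otherwise, take $p=\delta_0$ and $q=\delta_{\sqrt x\,e_1}$, for which $\I(q\|p)=x$.

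\emph{Proof of (vi).} Use the family $\pi_\omega$ above, and let $\pi_\circ$ be the corresponding law with $\alpha=0$. On $\R^k\times\R$, put
\[
p_\omega=(1-\eta)\,\pi_\circ\otimes\delta_{-L}+\eta\,\pi_\omega\otimes\delta_0,\qquad \alpha^2=\frac N{16n\eta}.
\]
Here $R\ge7$ and $\delta_k<1$, so $r=1/8$ and $c_k\delta_k\le N/n\le\delta_k\le\eta$. In particular $\alpha\le1/4$. The support lies in $\B(0,R)$, and for $\rho\le R$ it is covered by $2(1+R/2\rho)^k\le(3R/\rho)^k$ balls of radius $\rho$. Neighboring laws have squared Hellinger distance at most $2\eta\alpha^2/N=1/(8n)$, as before.

The last coordinate of the denoiser of $p_\omega$ at $(y,s)$ is
\[
-L+L\,\varsigma\Big(u_0(s)+\log\frac{\pi_\omega^\tau(y)}{\pi_\circ^\tau(y)}\Big),
\]
and the logarithm has absolute value at most one. Consider the disjoint regions
\[
\{y:\ |y-g|_\infty\le1/4,\ y_1-g_1\ge1/8\}\times S_\tau,\qquad g\in\mathcal G .
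\]
Each has volume at least $c_k/L$, and the smoothed density on it is at least $c_k\eta/N$. By \eqref{eq:flip}, changing $\omega_g$ from $-1$ to $1$ raises the logarithm there by at least $c_k\alpha$, and hence changes the denoiser by at least $c_kL\alpha$. Assouad's argument bounds the average loss below by
\[
c_k\,N\cdot\frac1L\cdot\frac\eta N\cdot(L\alpha)^2=c_kL\,\frac N{16n}\ge c_k'L\delta_k .
\]
Integration over $[1,b]$ proves (vi). \qed

\section{Proofs for Robust Generation}

\begin{proof}[Proof of Theorem~\ref{thm:kl}]
\emph{Lower bounds.} Take a prior from Proposition~\ref{prop:lower}(i)--(iv), and let $\bar q$ be the posterior mean of $q$ given the sample. The Bayes estimator of $q^a$ under KL loss is $\bar q^a$. By \eqref{eq:db}, its risk satisfies
\[
\E\,\KL(q^a\|\bar q^a)\ge\frac12\,\E\int_a^b\ell_\tau(q,m^\tau_{\bar q})\,\frac{\rmd\tau}\tau\qquad(b>a).
\]
Since $m^\tau_{\bar q}$ is an estimator, Proposition~\ref{prop:lower} bounds the right side below. Let $b\to\infty$, so that $\Psi(x)\to\log(1+x)$. Both lower bounds follow.

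\emph{Upper bounds.} Let $a'\ge a$. We claim that, for any $\mu\in\mathcal P_2$,
\begin{equation}\label{eq:extend}
\KL\big(q^a\,\|\,\mu^{2a'-a}\big)\le\KL(q^{a'}\|\mu^{a'})+\frac d2\log\frac{a'}a .
\end{equation}
For $a'>a$, compare the two joint densities
\[
q^a(y)\,\varphi_{a'-a}(y'-y)\qquad\text{and}\qquad \mu^{a'}(y')\,\varphi_{a'-a}(y-y').
\]
Their $y$-marginals are $q^a$ and $\mu^{2a'-a}$. Their KL divergence equals $\KL(q^{a'}\|\mu^{a'})$ plus the increase in differential entropy from $q^a$ to $q^{a'}$. By the classical de Bruijn identity, this increase is $\frac12\int_a^{a'}\ell_\tau(q,\mathrm{id})\,\rmd\tau/\tau\le\frac d2\log(a'/a)$. Data processing proves \eqref{eq:extend}.

If $R\ge1$, take $a'$ and $\mu=\hat\mu$ as in \eqref{eq:late}. Then \eqref{eq:extend}, \eqref{eq:late} and \eqref{eq:theta} give both upper bounds.

If $R<1$, take $a'=a\vee\varepsilon^2$, and let $\mu$ be the empirical measure. For $\tau\ge a'$, the estimator \eqref{eq:est} is exactly $m_\mu^\tau$. Letting $b\to\infty$ in \eqref{eq:db} and \eqref{eq:window}, applied on $[a',b]$, gives
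\[
\E\,\KL(q^{a'}\|\mu^{a'})\le C_d\big(\delta_k+\min\{1,\dsh\}\big).
\]
Since $\delta_k\le1$ here, \eqref{eq:extend} completes the proof.
\end{proof}

\end{document}
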